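\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\G}{\mathcal G}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Valuative invariants and log-concavity\\ via lattice point counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cameron and Fink obtained the Tutte polynomial by counting lattice points in Minkowski sums of a matroid polytope with dilates of two opposite simplices. We extend their formula to sums with arbitrary permutohedra, and prove that these counts span all valuative matroid invariants. For every polymatroid, we show that a homogenisation of the Cameron--Fink polynomial is denormalised Lorentzian; in particular, K\'alm\'an's interior and exterior polynomials are log-concave. For sums with boxes we prove a sharper inequality, the polymatroid form of the strong Mason conjecture proposed by Thawinrak.
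\end{abstract}

\section{Introduction}

The Tutte polynomial $T_M$ of a matroid records how many subsets there are of each size and rank. It belongs to the larger family of \emph{valuative} invariants, those obeying inclusion-exclusion when the base polytope $P(M)$ is subdivided into other base polytopes. This family has a universal member, Derksen's $\G$-invariant \cite{Derksen,DF}.

Cameron and Fink \cite{CF} found that $T_M$ can be measured directly on the polytope. Let $\Delta$ be the standard simplex and $\nabla=-\Delta$. Their main theorem says that the numbers of lattice points in the sums $P(M)+u\Delta+t\nabla$ have a generating function which is a transform of $T_M$.

The polytope $u\Delta+t\nabla$ is a very degenerate permutohedron: its vertices are the permutations of $(u,0,\ldots,0,-t)$. Our first main result, Theorem~\ref{thm:G}, gives a formula for the count when any integer permutohedron is added to $P(M)$. It contains the theorem of Cameron and Fink, and shows that the enlarged family of counts is equivalent to the $\G$-invariant. The closest earlier result is that of Liu, Micha\l ek and Weigert \cite{LMW}, who recover the $\G$-invariant of a loopless matroid from different data, namely the intersection numbers of its Bergman class with hypersimplex classes.

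The Cameron--Fink count can be packaged as a polynomial $Q'_M$, which makes sense for any polymatroid. Its coefficients alternate in sign for matroids but not in general. Two later papers developed it substantially. Bernardi, K\'alm\'an and Postnikov \cite{BKP} expanded $Q'_M$ by activities for all polymatroids. Berget, Eur, Spink and Tseng \cite{BEST} rederived the main theorem of \cite{CF} from tautological classes of matroids, and proved that a four-variable transform of $T_M$ is denormalised Lorentzian. They asked how their results extend to polymatroids.

Our second main result, Theorem~\ref{thm:H}, establishes the four-variable identity and its Lorentzian property for every polymatroid. Theorem~\ref{thm:faces} allows arbitrary faces of $\Delta$ and $\nabla$ as further summands. It follows that the interior and exterior polynomials of K\'alm\'an \cite{Kalman} are always log-concave. For matroids this is the log-concavity of the $h$-vector, proved in \cite{ADH,BST}. For general polymatroids, the best previous result we know is the unimodality of a partial range of coefficients, due to Guan, Jin, Ma and Yang \cite{GJMY}. The Hodge theory we need is imported from \cite{BEST}.

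One family of interior polynomials satisfies more. Thawinrak \cite{Thawinrak} conjectured that the integer independent vectors of a polymatroid, counted by the size of their support, form an ultra log-concave sequence, and proved this for Minkowski sums of simplices. For matroids the statement is the strong Mason conjecture, settled in \cite{ALOV,BH}. Our third main result, Theorem~\ref{thm:Mason}, proves Thawinrak's conjecture in a multivariate form, by a discrete inequality of Brunn--Minkowski type.

Section~\ref{sec:prelim} fixes notation and collects quoted results. Section~\ref{sec:inv} constructs the permutohedral invariant and compares it with the $\G$-invariant. The Lorentzian property of the coefficients is the subject of Section~\ref{sec:coeffs}. Section~\ref{sec:kalman} treats K\'alm\'an's polynomials and Thawinrak's conjecture.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E=\{1,\ldots,n\}$ with $n\ge2$. We write $\e_S$ for the indicator vector of $S\subseteq E$, $x(S)$ for $\sum_{i\in S}x_i$, and $\#P$ for the number of lattice points in a polytope $P$.

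\begin{dfn}
A \emph{polymatroid} $M=(E,r)$ is given by a nondecreasing submodular function $r:2^E\to\Z$ with $r(\emptyset)=0$. Its \emph{independence polytope} and \emph{base polytope} are
\begin{align*}
EP(M)&=\{x\in\R^E_{\ge0}: x(S)\le r(S)\text{ for all }S\subseteq E\},\\
P(M)&=\{x\in EP(M):x(E)=r(E)\}.
\end{align*}
The lattice points of $P(M)$ are the \emph{bases} of $M$.
\end{dfn}

By a \emph{generalised permutohedron} we mean an integer translate of some $P(M)$. Equivalently, it is a polytope $\{x: x(S)\le f(S)\text{ for all }S,\ x(E)=f(E)\}$ with $f$ integer-valued and submodular and $f(\emptyset)=0$. Its lattice points form an \emph{M-convex set}. A nonempty intersection of an M-convex set with a box is M-convex \cite{Murota}. Examples of generalised permutohedra are $\Delta_S=\conv\{\e_i:i\in S\}$ and $\nabla_S=-\Delta_S$, for $S\ne\emptyset$; we omit the subscript when $S=E$.

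\begin{lemma}[{\cite[Corollary 46.2c]{Schrijver}}]\label{lem:sum}
Every lattice point of a Minkowski sum of two generalised permutohedra is a sum of lattice points of the summands.
\end{lemma}

\begin{dfn}[\cite{CF}]
For a polymatroid $M$, expand
\[Q_M(t,u)=\#(P(M)+u\Delta+t\nabla)=\sum_{i,j}c_{ij}\binom ti\binom uj,\]
and put $Q'_M(x,y)=\sum_{i,j}c_{ij}(x-1)^i(y-1)^j$.
\end{dfn}

An ordering $\sigma=(\sigma_1,\ldots,\sigma_n)$ of $E$ determines the cone $s_{\sigma_1}\ge\cdots\ge s_{\sigma_n}$ of the \emph{braid fan} in $\R^E$. The functionals in its interior are maximised on a generalised permutohedron $P$ at a single vertex $v(P,\sigma)$. For $P=P(M)$, the $\sigma_k$-coordinate of this vertex is
\[\epsilon_k(\sigma)=r(\{\sigma_1,\ldots,\sigma_k\})-r(\{\sigma_1,\ldots,\sigma_{k-1}\}).\]

\begin{dfn}[\cite{Derksen}]
Let $U_0,U_1$ be noncommuting variables. The \emph{$\G$-invariant} of a matroid $M$ is $\G(M)=\sum_\sigma U_{\epsilon_1(\sigma)}\cdots U_{\epsilon_n(\sigma)}$.
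\end{dfn}

For a series $\Phi$ in $U_0,U_1$, let $\Phi[M]$ be its inner product with $\G(M)$, the words being orthonormal. Cutting an ordering into two pieces shows that
\begin{equation}\label{eq:conv}
(\Phi\Psi)[M]=\sum_{S\subseteq E}\Phi[M|S]\,\Psi[M/S].
\end{equation}
Derksen and Fink \cite{DF} proved that the rational-valued valuative invariants of rank $d$ matroids on $E$ are exactly the functions $M\mapsto\Phi[M]$ with $\Phi$ rational, and that they form a space of dimension $\binom nd$.

\begin{dfn}[{\cite[Theorem 2.25]{BH}}]
A homogeneous polynomial of degree $d$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex or empty, and each partial derivative of order $d-2$ has a Hessian with at most one positive eigenvalue. A polynomial $\sum c_aX^a$ is \emph{denormalised Lorentzian} if its \emph{normalisation} $\sum c_aX^a/a!$ is Lorentzian.
\end{dfn}

We use the following results of Br\"and\'en and Huh \cite[Theorems 2.10 and 3.10, Example 2.26, Corollary 3.8]{BH}.
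\begin{enumerate}[(L1)]
\item Partial derivatives and nonnegative linear substitutions preserve the Lorentzian property. Hence the coefficient of a fixed power of one variable in a denormalised Lorentzian polynomial is denormalised Lorentzian.
\item For $c_k\ge0$, the polynomial $\sum c_kx^ky^{d-k}$ is Lorentzian if and only if $c_k/\binom dk$ is log-concave with no internal zeros. It is denormalised Lorentzian if and only if the same holds for $c_k$.
\item If $J$ is an M-convex set of nonnegative vectors, then $\sum_{a\in J}X^a$ is denormalised Lorentzian. Products of denormalised Lorentzian polynomials are denormalised Lorentzian.
\end{enumerate}

\section{The permutohedral invariant}\label{sec:inv}

In this section $M$ is a matroid of rank $d$ on $E$.

\subsection{Construction}

Let $\Lambda$ be the set of weakly decreasing vectors in $\Z^n$. For $\lambda\in\Lambda$, let $\Pi(\lambda)$ be the convex hull of the permutations of $\lambda$, and put
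\[L_M(\lambda)=\#(P(M)+\Pi(\lambda)).\]
Since $\Pi(u,0,\ldots,0,-t)=u\Delta+t\nabla$, the function $L_M$ extends $Q_M$.

Write $a_+=\max(a,0)$. In the \emph{dominance order} on $\Lambda$, we have $\mu\preceq\lambda$ when $\mu$ and $\lambda$ have the same sum and
\[\sum_i(\mu_i-k)_+\le\sum_i(\lambda_i-k)_+\qquad\text{for all }k\in\Z.\]
By Rado's theorem \cite{Rado}, a lattice point lies in $\Pi(\lambda)$ exactly when its decreasing rearrangement is $\preceq\lambda$. In particular only finitely many $\mu$ lie below a given $\lambda$. There are therefore unique integers $N_M(\mu)$ such that
\begin{equation}\label{eq:N}
L_M(\lambda)=\sum_{\mu\preceq\lambda}N_M(\mu)\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
We collect them in a series in commuting variables $q_k$, $k\in\Z$:
\[Z_M=\sum_{\mu\in\Lambda}N_M(\mu)\,q_{\mu_1}\cdots q_{\mu_n}.\]

\subsection{Relation to the $\G$-invariant}

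\begin{thm}\label{thm:G}
\begin{enumerate}[i.]
\item For every matroid $M$,
\begin{equation}\label{eq:Z}
Z_M=\Big(\prod_{k\in\Z}\exp(q_{k-1}U_1+q_kU_0)\Big)[M],
\end{equation}
where $k$ decreases from left to right in the product.
\item On matroids of rank $d$ on $E$, the functions $M\mapsto L_M(\lambda)$, for $\lambda\in\Lambda$, span the space of all rational-valued valuative invariants.
\end{enumerate}
In particular, given the rank, $L_M$ and $\G(M)$ determine each other.
\end{thm}

Each coefficient in \eqref{eq:Z} involves only finitely many factors of the product. The proof rests on two lemmas, the first of which interprets $N_M$.

For $x\in\Z^E$, let $S_k=\{i:x_i\ge k\}$. The greedy algorithm provides a basis $B$ with $|B\cap S_k|=r(S_k)$ for all $k$. Let $\mu(x)$ be the decreasing rearrangement of $x-\e_B$. If the minor $(M|S_k)/S_{k+1}$ has rank $d_k$ and nullity $\nu_k$, then
\begin{equation}\label{eq:mu}
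\prod_i q_{\mu(x)_i}=\prod_k q_{k-1}^{d_k}q_k^{\nu_k},
\end{equation}
so $\mu(x)$ does not depend on the choice of $B$. The next lemma makes explicit, in this setting, the known existence of least majorised elements in base polytopes \cite{Tamir}.

\begin{lemma}\label{lem:mu}
$N_M(\mu)$ is the number of $x\in\Z^E$ with $\mu(x)=\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, it suffices to show that $x\in P(M)+\Pi(\lambda)$ if and only if $\mu(x)\preceq\lambda$. By Lemma~\ref{lem:sum}, the first condition says that $x-\e_{B'}\in\Pi(\lambda)$ for some basis $B'$. For every integer $k$,
\[\sum_i\big((x-\e_{B'})_i-k\big)_+=\sum_i(x_i-k)_+-|B'\cap S_{k+1}|.\]
The choice $B'=B$ minimises all these quantities simultaneously. So if any basis works then $B$ does, and Rado's theorem finishes the proof.
\end{proof}

The second lemma is purely algebraic. For $j\ge1$ let
\[W_j=\sum_{a+b=j}\frac{U_1^aU_0^b}{a!\,b!}.\]
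For a composition $\mathbf j=(j_1,\ldots,j_p)$ of $n$, let $W_{\mathbf j}=W_{j_1}\cdots W_{j_p}$. Say that a word has \emph{type} $(a,b)$ if it has $a$ letters $U_1$ and $b$ letters $U_0$.

\begin{lemma}\label{lem:W}
Every rational combination $\Phi_d$ of words of type $(d,n-d)$ is the component of that type of a rational combination of the $W_{\mathbf j}$.
\end{lemma}

\begin{proof}
Let $\partial_0,\partial_1$ be the derivations of the free algebra with $\partial_aU_b=\delta_{ab}$, and let $\partial=\partial_1-\partial_0$. If $(D,U)$ is one of $(\partial_0,U_0)$, $(\partial_1,U_1)$, $(\partial,U_1)$, then a telescoping sum gives
\begin{equation}\label{eq:anti}
D\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,U^{k+1}D^k\Phi=\Phi
\end{equation}
for every polynomial $\Phi$. In particular $\partial$ maps degree $n$ onto degree $n-1$, so its kernel in degree $n$ has dimension $2^{n-1}$.

\begin{claim}\label{cl:basis}
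The $W_{\mathbf j}$ form a basis of this kernel.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:basis}]
We have $\partial_1W_j=\partial_0W_j=W_{j-1}$, where $W_0=1$. So the $2^{n-1}$ products $W_{\mathbf j}$ lie in the kernel, and we need only prove them independent.

Change generators to $V=U_0+U_1$ and $Y=-U_0$. In
\[W_j=\sum_{a+b=j}\frac{(V+Y)^a(-Y)^b}{a!\,b!}\]
the word $Y^j$ has coefficient $0$ and the word $Y^{j-1}V$ has coefficient $1/j!$. Hence every word occurring in $W_{\mathbf j}$ has at least $p$ letters $V$, with the $l$th in position at most $j_1+\cdots+j_l$. Moreover the word $Y^{j_1-1}V\cdots Y^{j_p-1}V$ does occur.

Given a nontrivial relation, choose a composition $\mathbf j$ appearing in it with $p$ minimal and, subject to that, with the sum of its partial sums maximal. The word just displayed occurs in no other term of the relation, a contradiction.
\end{proof}

Starting from $\Phi_d$, use \eqref{eq:anti} for $\partial_1$ to choose $\Phi_{d+1},\ldots,\Phi_n$, and for $\partial_0$ to choose $\Phi_{d-1},\ldots,\Phi_0$, so that $\Phi_a$ has type $(a,n-a)$ and $\partial_1\Phi_{a+1}=\partial_0\Phi_a$ for $0\le a<n$. Then $\partial\sum_a\Phi_a=0$, and the claim applies.
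\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
On a matroid of rank $a$ and nullity $b$, the series $\exp(q_{k-1}U_1+q_kU_0)$ takes the value $q_{k-1}^aq_k^b$, since each of the $(a+b)!$ orderings contributes $q_{k-1}^aq_k^b/(a+b)!$. By \eqref{eq:conv}, the right side of \eqref{eq:Z} is therefore the sum of the monomials \eqref{eq:mu} over all chains $\cdots\subseteq S_{k+1}\subseteq S_k\subseteq\cdots$ running from $\emptyset$ to $E$. These chains correspond to the points $x\in\Z^E$, so Lemma~\ref{lem:mu} gives part~i.

By \eqref{eq:N}, the functions $L_M(\lambda)$ and $N_M(\mu)$ have the same span, and by part~i they are valuative. Let $\mu$ have distinct entries $k_1>\cdots>k_p$ with multiplicities $j_1,\ldots,j_p$, where $k_l-k_{l+1}\ge2$. When all other $q_k$ are set to zero, the product in \eqref{eq:Z} becomes $\prod_{l=1}^p\exp(q_{k_l}U_1)\exp(q_{k_l}U_0)$. Thus
\begin{equation}\label{eq:gap}
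N_M(\mu)=W_{\mathbf j}[M].
\end{equation}
Only words of type $(d,n-d)$ occur in $\G(M)$. By Lemma~\ref{lem:W}, the functions \eqref{eq:gap} span all functions $\Phi[M]$, which proves part~ii.
\end{proof}

The main theorem of Cameron and Fink, in its generating function form \cite[Corollary 3.6]{CF}, is a specialisation of $Z_M$.

\begin{cor}[\cite{CF}]
\[\sum_{t,u\ge0}Q_M(t,u)a^tb^u=\frac{T_M\big(\frac{1-ab}{1-a},\frac{1-ab}{1-b}\big)}{(1-ab)(1-a)^{n-d}(1-b)^d}.\]
\end{cor}

\begin{proof}
Let $\mu^\pm=\sum_i(\pm\mu_i)_+$. We have $\mu\preceq(u,0,\ldots,0,-t)$ exactly when $(t,u)=(\mu^-+k,\mu^++k)$ for some $k\ge0$. So the left side is $Z_M/(1-ab)$ evaluated at $q_k=b^k$ and $q_{-k}=a^k$ for $k\ge0$. Summing \eqref{eq:mu} over the $x$ with $S_1=S$ gives
\[\frac{a^{d-r(S)}\,b^{|S|-r(S)}}{(1-a)^{n-|S|}(1-b)^{|S|}}.\]
Now sum over $S$, using $T_M(x,y)=\sum_S(x-1)^{d-r(S)}(y-1)^{|S|-r(S)}$.
\end{proof}

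\begin{ex}
Consider two rank three matroids on $\{a,b,c,d,e,p,p'\}$ in which $p$ and $p'$ are parallel. In $M_1$ the nontrivial lines are $pp'ab$, $ace$ and $bde$; in $M_2$ the only one is $abcd$. Each has one dependent pair, nine triples of rank two and one four-element set of rank two. So they have the same Tutte polynomial, and $Q_{M_1}=Q_{M_2}$.

On a $j$-element matroid, $W_j$ counts bases. For $\mu=(2,2,2,0,-2,-2,-2)$, equations \eqref{eq:gap} and \eqref{eq:conv} give
\[N_M(\mu)=\sum_{S\subset T,\ |S|=3,\ |T|=4}\#P(M|S)\cdot\#P(M/T).\]
The last factor is $3$ when $T$ is the four-element line, and $1$ otherwise. In both matroids $\sum_{|S|=3}\#P(M|S)=48$. The triples inside the four-element line contribute $10$ to this sum in $M_1$ and $12$ in $M_2$. Hence $N_{M_1}(\mu)=212$ and $N_{M_2}(\mu)=216$, so $L_M$ is strictly finer than $Q_M$.
\end{ex}

\section{Coefficients}\label{sec:coeffs}

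From now on $M$ is any polymatroid. Define the homogeneous polynomial
\[H_M(x,y,z,w)=(z+w)^{n-1}\,Q'_M\Big(\frac{x+w}{z+w},\frac{y+z}{z+w}\Big).\]
For a matroid of rank $d$, \cite[Theorem 3.2]{CF} turns this into
\[\frac{(y+z)^d(x+w)^{n-d}}{x+y}\,T_M\Big(\frac{x+y}{y+z},\frac{x+y}{x+w}\Big),\]
which is the polynomial of \cite[Theorems A and B]{BEST}. The two results of this section are as follows.

\begin{thm}\label{thm:H}
For every polymatroid $M$, the polynomial $H_M$ is given by the intersection formula \eqref{eq:H} below, and is denormalised Lorentzian.
\end{thm}

\begin{thm}\label{thm:faces}
Let $M$ be a polymatroid and let $S_1,\ldots,S_p,T_1,\ldots,T_q$ be nonempty subsets of $E$. There are nonnegative integers $a_{\mathbf{ij}}$, indexed by $\mathbf i=(i_0,\ldots,i_p)$ and $\mathbf j=(j_1,\ldots,j_q)$ with $|\mathbf i|+|\mathbf j|\le n-1$, such that
\begin{multline*}
\#\Big(P(M)+t_0\nabla+\sum_{k=1}^pt_k\nabla_{S_k}+\sum_{l=1}^qu_l\Delta_{T_l}\Big)\\
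=\sum_{\mathbf i,\mathbf j}a_{\mathbf{ij}}\binom{t_0+i_0}{i_0}\prod_{k=1}^p\binom{t_k+i_k-1}{i_k}\prod_{l=1}^q\binom{u_l}{j_l}
\end{multline*}
for all nonnegative integers $t_k,u_l$. The polynomial $\sum a_{\mathbf{ij}}\,\mathbf x^{\mathbf i}\mathbf y^{\mathbf j}z^{n-1-|\mathbf i|-|\mathbf j|}$ is denormalised Lorentzian.
\end{thm}

For sums consisting only of simplices of one orientation, an expansion of this kind is due to Postnikov \cite[Theorem 11.3]{Postnikov}, and a related Lorentzian property to Eur and Larson \cite{ELK}.

We work in the Chow ring of the permutohedral variety $X_E$, following \cite[Section 2]{BEST}. This is the ring of continuous piecewise polynomials $f=(f_\sigma)$ on the braid fan, with integer coefficients, modulo the ideal generated by the coordinates $s_i$. Its degree map is
\begin{equation}\label{eq:int}
\int_{X_E}f=\left.\sum_\sigma\frac{f_\sigma}{\prod_{k=1}^{n-1}(s_{\sigma_k}-s_{\sigma_{k+1}})}\right|_{s=0},
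\end{equation}
the sum being a polynomial. We apply this to power series degree by degree.

For a generalised permutohedron $P$, define
\[c(P;z)_\sigma=\prod_{i\in E}(1+zs_i)^{v(P,\sigma)_i},\qquad
\bar c(P;w)_\sigma=\prod_{i\in E}(1-ws_i)^{-v(P,\sigma)_i}.\]
Across a wall $s_i=s_j$ the vertex changes by a multiple of $\e_i-\e_j$, so these are continuous. Both take Minkowski sums to products, and their classes are unchanged by integer translations of $P$. With $\alpha_S=-\min_{i\in S}s_i$ and $\beta_S=\max_{i\in S}s_i$, we have
\begin{equation}\label{eq:simplices}
\begin{aligned}
c(\nabla_S;z)&=(1-z\alpha_S)^{-1},&\qquad c(\Delta_S;z)&=1+z\beta_S,\\
\bar c(\nabla_S;w)&=1+w\alpha_S,& \bar c(\Delta_S;w)&=(1-w\beta_S)^{-1}.
\end{aligned}
\end{equation}
Write $\alpha=\alpha_E$ and $\beta=\beta_E$. Both theorems come from the next proposition.

\begin{prop}\label{prop:Lor}
For any generalised permutohedra $P_1,\ldots,P_p,P'_1,\ldots,P'_q$ in $\R^E$, the polynomial
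\begin{equation}\label{eq:mixed}
\int_{X_E}\prod_{k=1}^pc(P_k;z_k)\prod_{l=1}^q\bar c(P'_l;w_l)
\end{equation}
is denormalised Lorentzian.
\end{prop}

For a matroid $N$, the classes $c(P(N);z)$ and $\bar c(P(N);w)$ are the Chern polynomials of the tautological classes $\mathcal S_N^\vee$ and $\mathcal Q_N$ of \cite{BEST}. We need two theorems from that paper.
\begin{enumerate}[(T1)]
\item The polynomial \eqref{eq:mixed} is denormalised Lorentzian when all the $P_k$ and $P'_l$ are matroid polytopes \cite[Theorem 9.13]{BEST}.
\item Suppose $V\subseteq\mathbb C^F$ realises a loopless matroid $N$ of rank $d$. The closure in $X_F$ of the intersection of $\mathbb P(V)$ with the torus has the Bergman class of $N$ as its class, and this equals $c_{|F|-d}(\mathcal Q_N)$ \cite[Section 1.1 and Theorem C]{BEST}.
\end{enumerate}
We shall lift each polytope to a matroid on a larger ground set, and use one extra matroid to cut the larger permutohedral variety back down to $X_E$.

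\begin{proof}[Proof of Proposition~\ref{prop:Lor}]
After translating, we may assume that all the polytopes lie in $[1,a-1]^E$ for some integer $a$. Let $F=E\times\{1,\ldots,a\}$, with projection $\pi:F\to E$.

Let $P$ be one of the polytopes. It is the base polytope of a polymatroid $(E,r)$ with $r(\{i\})\le a$ for all $i$. The \emph{natural matroid} of this polymatroid (\cite{Helgason}; see \cite[Section 3.1]{EL}) has ground set $F$, and $I$ is independent in it when $|I\cap\pi^{-1}(S)|\le r(S)$ for all $S\subseteq E$. The set $\pi^{-1}(S)$ has rank $r(S)$. Let $\widetilde P$ be the base polytope of this matroid.

The linear map $\R^E\to\R^F$, $s\mapsto s\circ\pi$, sends the cone of $\sigma$ into the cone of any ordering $\tilde\sigma$ of $F$ which lists the fibres of $\pi$ consecutively in the order $\sigma$. It therefore induces a toric morphism $j:X_E\to X_F$, and $j^*$ is restriction of piecewise polynomials. The greedy basis for $\tilde\sigma$ has exactly $v(P,\sigma)_i$ elements in $\pi^{-1}(i)$. Consequently
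\[j^*c(\widetilde P;z)=c(P;z),\qquad j^*\bar c(\widetilde P;w)=\bar c(P;w).\]

Let $V\subseteq\mathbb C^F$ consist of the vectors constant on each fibre of $\pi$, and let $N$ be its matroid, which is loopless of rank $n$. The map $j$ takes the torus of $X_E$ isomorphically onto the intersection of $\mathbb P(V)$ with the torus of $X_F$. By (T2), $j_*[X_E]=c_{|F|-n}(\mathcal Q_N)$. By the projection formula, \eqref{eq:mixed} is the coefficient of $w_0^{|F|-n}$ in
\[\int_{X_F}\bar c(P(N);w_0)\prod_kc(\widetilde P_k;z_k)\prod_l\bar c(\widetilde P'_l;w_l).\]
The proposition now follows from (T1) and (L1).
\end{proof}

It remains to connect these integrals with lattice points. The case $(z,w)=(1,0)$ of the next lemma is an instance of the exceptional Riemann--Roch formula \cite[Theorem D]{BEST}, whose proof we adapt. A similar fractional linear substitution is used in \cite{EFLS}.

\begin{lemma}\label{lem:count}
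For every generalised permutohedron $P$,
\[(z+w)^{n-1}\,\#P=\int_{X_E}\frac{c(P;z)\,\bar c(P;w)}{(1-z\alpha)(1-w\beta)}.\]
\end{lemma}

\begin{proof}
The braid fan is a unimodular refinement of the normal fan of $P$. Brion's formula \cite{Brion} for this fan reads
\[\sum_{p\in P\cap\Z^E}T^p=\sum_\sigma\frac{T^{v(P,\sigma)}}{\prod_{k=1}^{n-1}(1-T_{\sigma_{k+1}}/T_{\sigma_k})}.\]
Substitute $T_i=(1+zs_i)/(1-ws_i)$. The numerator becomes $c(P;z)_\sigma\,\bar c(P;w)_\sigma$. Since
\[1-\frac{T_j}{T_i}=\frac{(z+w)(s_i-s_j)}{(1+zs_i)(1-ws_j)},\]
the denominator becomes
\[\frac{(z+w)^{n-1}(1+zs_{\sigma_n})(1-ws_{\sigma_1})}{\prod_{i\in E}(1+zs_i)(1-ws_i)}\,\prod_{k=1}^{n-1}(s_{\sigma_k}-s_{\sigma_{k+1}}).\]
On the cone of $\sigma$ we have $s_{\sigma_n}=-\alpha$ and $s_{\sigma_1}=\beta$. The product over $i\in E$ does not depend on $\sigma$ and equals $1$ at $s=0$. Now set $s=0$ and use \eqref{eq:int}.
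\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Put $P=P(M)$. By Lemma~\ref{lem:count} and \eqref{eq:simplices}, $(z+w)^{n-1}Q_M(t,u)$ equals
\[\int_{X_E}\frac{c(P;z)\,\bar c(P;w)}{(1-z\alpha)(1-w\beta)}
\Big(1+\frac{(z+w)\alpha}{1-z\alpha}\Big)^t\Big(1+\frac{(z+w)\beta}{1-w\beta}\Big)^u.\]
To obtain $H_M$ we expand binomially, then replace $\binom ti$ by $\big(\frac{x-z}{z+w}\big)^i$ and $\binom uj$ by $\big(\frac{y-w}{z+w}\big)^j$. The $t$th power becomes
\[\sum_{i\ge0}\Big(\frac{(x-z)\alpha}{1-z\alpha}\Big)^i=\frac{1-z\alpha}{1-x\alpha},\]
and likewise the $u$th power becomes $(1-w\beta)/(1-y\beta)$. Therefore
\begin{equation}\label{eq:H}
H_M(x,y,z,w)=\int_{X_E}\frac{c(P(M);z)\,\bar c(P(M);w)}{(1-x\alpha)(1-y\beta)}.
\end{equation}
The integrand is $c(\nabla;x)\,c(P;z)\,\bar c(\Delta;y)\,\bar c(P;w)$, so Proposition~\ref{prop:Lor} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
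By Lemma~\ref{lem:count} with $(z,w)=(1,0)$, the count is
\[\int_{X_E}c(P(M);1)\,(1-\alpha)^{-t_0-1}\prod_k(1-\alpha_{S_k})^{-t_k}\prod_l(1+\beta_{T_l})^{u_l}.\]
Expanding gives the stated formula, with the integers
\[a_{\mathbf{ij}}=\int_{X_E}c(P(M);1)\,\alpha^{i_0}\prod_k\alpha_{S_k}^{i_k}\prod_l\beta_{T_l}^{j_l}.\]
Their homogeneous generating polynomial is
\[\int_{X_E}c(P(M);z)\,c(\nabla;x_0)\prod_kc(\nabla_{S_k};x_k)\prod_l\bar c(\Delta_{T_l};y_l),\]
which is denormalised Lorentzian by Proposition~\ref{prop:Lor}. In particular $a_{\mathbf{ij}}\ge0$.
\end{proof}

\section{K\'alm\'an's activities}\label{sec:kalman}

\begin{dfn}[\cite{Kalman}]
An element $i$ is \emph{internally active} for a base $b$ of $M$ if $b-\e_i+\e_j$ is not a base for any $j<i$. It is \emph{externally active} if $b+\e_i-\e_j$ is not a base for any $j<i$. The \emph{interior polynomial} $I_M(\xi)$ and the \emph{exterior polynomial} $X_M(\eta)$ enumerate the bases by their numbers of internally, respectively externally, inactive elements.
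\end{dfn}

\begin{cor}\label{cor:logconcave}
For every polymatroid $M$, the coefficients of $I_M$ and of $X_M$ are log-concave with no internal zeros, and hence unimodal.
\end{cor}

\begin{proof}
By \cite[Theorem 13.2]{BKP},
\[Q'_M(x,y)=\sum_bx^{\mathrm{oi}(b)}y^{\mathrm{oe}(b)}(x+y-1)^{\mathrm{ie}(b)-1},\]
where $\mathrm{oi}$, $\mathrm{oe}$ and $\mathrm{ie}$ count the elements that are active only internally, only externally, and in both ways. Hence $I_M(\xi)=H_M(1,0,\xi,0)$ and $X_M(\eta)=H_M(0,1,0,\eta)$. Apply Theorem~\ref{thm:H}, (L1) and (L2).
\end{proof}

K\'alm\'an and Postnikov \cite{KP} showed that the $h^*$-polynomial of the root polytope of a connected bipartite graph is an interior polynomial. So all these $h^*$-polynomials are log-concave.

Corollary~\ref{cor:logconcave} cannot be improved to ultra log-concavity in general, since the uniform matroid $U_{2,3}$ has interior polynomial $1+\xi+\xi^2$. Consider, however, the polymatroid on $\{0\}\cup E$ whose bases are the vectors $(r(E)-x(E),x)$ with $x\in EP(M)\cap\Z^E$. The internally inactive elements of such a base form the support of $x$. Its interior polynomial is thus the \emph{support enumerator} of \cite{Thawinrak}.

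Let $\omega(T)$ be the number of lattice points of $EP(M)$ with support exactly $T$, and put
\[F_M(y_1,\ldots,y_n,z)=\sum_{T\subseteq E}\omega(T)\,z^{|T|}\prod_{i\notin T}y_i.\]
This too counts lattice points in a Minkowski sum. Grouping points $p$ according to the vector $((p_i-u_i)_+)_i$ gives
\[\#\Big(EP(M)+\prod_i[0,u_i]\Big)=F_M(u_1+1,\ldots,u_n+1,1).\]

\begin{thm}\label{thm:Mason}
For every polymatroid $M$, the polynomial $F_M$ is Lorentzian. In particular, if $c_k$ is the number of lattice points of $EP(M)$ with exactly $k$ nonzero coordinates, then
\[\left(\frac{c_k}{\binom nk}\right)^2\ge\frac{c_{k-1}}{\binom n{k-1}}\cdot\frac{c_{k+1}}{\binom n{k+1}}\qquad(1\le k\le n-1).\]
\end{thm}

The displayed inequality is \cite[Conjecture 1.2]{Thawinrak}. The proof is independent of Section~\ref{sec:coeffs}. We count lattice points one coordinate at a time, and follow how the concavity of the count changes. Our model is the proof of the Brunn--Minkowski inequality by successive marginals \cite{BL}.

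Let
\[R=\{v\in\Z^E:r(S)+v(S)\ge0\text{ for all }S\subseteq E\}.\]
This set is bounded below and is closed under increasing coordinates. For $1\le m\le n$ and $v\in\Z^E$, define
\[f_m(v)=\big|\{v'\in R: v'_i\le v_i\text{ for }i\le m,\ v'_i=v_i\text{ for }i>m\}\big|.\]
Each $f_m$ is nondecreasing in every coordinate, and is positive exactly on $R$.

For a function $f$ on $\Z^E$, write $D_if(v)=f(v+\e_i)-f(v)$. Then
\begin{equation}\label{eq:step}
D_{m+1}f_{m+1}(v)=f_m(v+\e_{m+1}).
\end{equation}
For $y\in\R^E$, put
\[d_f(y)=\sum_iy_i\,D_if,\qquad h_f(y)=\sum_{i,j}y_iy_j\,D_iD_jf.\]
These also depend on the point $v$, which we suppress. The essential inequality is the following.

\begin{prop}\label{prop:BM}
Let $f=f_m$. At every $v\in R$, and for every $y\in\R^E$,
\[h_f(y)\le\frac{m-1}{m}\cdot\frac{d_f(y)^2}{f}.\]
\end{prop}

To begin the induction at the boundary of $R$, we need a weaker statement that is valid everywhere.

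\begin{lemma}\label{lem:hyp}
Let $f=f_m$. At every $v\in\Z^E$, the quadratic form
\[f\,y_0^2+2y_0\,d_f(y)+h_f(y)\]
in $(y_0,y)$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
For an integer $K\ge0$, let
\[J_K=\{(v',K-v'(E)):v'\in R,\ v'(E)\le K\},\]
with the last coordinate indexed by $0$. Consider the function on subsets of $E\cup\{0\}$ with value $r(A\cap E)$ on each proper subset $A$, and value $-K$ on the whole set. It is submodular, because lowering the value on the whole set preserves submodularity. The lattice points of its base polytope form $-J_K$. So $J_K$ is M-convex.

Given $v$, take $K\ge\max(0,v(E)+2)$. Choose $\rho\in\Z^E$ such that $\rho+v$ and all points of $\rho+R$ are nonnegative, and let $\ell=K+\rho(E)$. By (L3), the polynomial
\[G=\Big(\sum_{(v',k)\in J_K}X^{v'+\rho}X_0^k\Big)\prod_{i=1}^m\Big(\sum_{a=0}^{\ell}X_i^aX_0^{\ell-a}\Big)\]
is denormalised Lorentzian. Whenever $v'\ge-\rho$ and $v'(E)\le K$, the coefficient of $X^{v'+\rho}X_0^{m\ell+K-v'(E)}$ in $G$ is $f(v')$.

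Apply $\partial^{v+\rho}\partial_0^{m\ell+K-v(E)-2}$ to the normalisation of $G$. The result is a quadratic with Hessian $\big(f(v+\e_i+\e_j)\big)_{0\le i,j\le n}$, where $\e_0$ is read as the zero vector. This matrix has at most one positive eigenvalue. Subtracting row $0$ from the other rows, and then column $0$ from the other columns, gives the matrix of the required form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BM}]
We use induction on $m$. The base case is a standard kind of Hessian computation in discrete convex analysis (compare \cite{Murota}), and we give it in full.

\begin{claim}\label{cl:base}
At every $v\in R$, the form $h_{f_1}$ is negative semidefinite.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:base}]
On $R$ we have $f_1=1+\phi$, where
\[\phi(v)=\min_{S\ni1}\big(r(S)+v(S)\big).\]
Fix $v\in R$, and for $S\ni1$ put $\psi(S)=r(S)+v(S)-\phi(v)$. This function is nonnegative and submodular, so there is a smallest set $S_0$ on which it vanishes. Thus $D_i\phi(v)$ is $1$ for $i\in S_0$ and $0$ otherwise.

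Suppose $i\notin S_0$. Using $S_0$ in the minimum shows that $\phi(v+\e_i+\e_j)\le\phi(v+\e_j)$ for all $j$. Equality holds by monotonicity, so $D_iD_j\phi(v)=0$.

For $i,j\in S_0$, possibly equal, write $i\sim j$ if some $S$ with $\psi(S)=1$ contains neither $i$ nor $j$. Then $\phi(v+\e_i+\e_j)-\phi(v)$ is $1$ if $i\sim j$ and $2$ otherwise. So $D_iD_j\phi(v)$ is $-1$ if $i\sim j$ and $0$ otherwise.

The relation $\sim$ is symmetric, and it is also transitive. Indeed, let $S$ and $S'$ witness $i\sim j$ and $j\sim k$. Both $S\cap S'$ and $S\cup S'$ omit $j\in S_0$, so $\psi\ge1$ on both. Submodularity then forces $\psi(S\cap S')=1$, whence $i\sim k$. The matrix of $-h_{f_1}$ is therefore a direct sum of all-ones blocks and a zero block.
\end{proof}

Now assume the proposition for some $m<n$. Put
\[a=m+1,\qquad\theta=\frac m{m+1},\qquad f=f_{m+1},\qquad g=D_af.\]
We prove $h_f\le\theta d_f^2/f$ at each point $v+\e_a\in R$, by a second induction on the $a$th coordinate. By \eqref{eq:step} and the hypothesis on $m$, at the point $v$ we have
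\begin{equation}\label{eq:g}
g>0,\qquad D_ag\ge0,\qquad h_g\le\Big(2-\frac1\theta\Big)\frac{d_g^2}{g}.
\end{equation}

\begin{claim}\label{cl:tangent}
At $v$ we have $\displaystyle h_f\le\frac{2d_fd_g}{g}-\frac{f\,d_g^2}{\theta g^2}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tangent}]
We use the same letter for a quadratic form and its symmetric bilinear form. Note that
\[d_f(\e_a)=g,\qquad h_f(\e_a,y)=d_g(y),\qquad h_f(\e_a)=D_ag.\]

Suppose first that $v\in R$. By the second induction, $A=\theta d_f^2/f-h_f$ is positive semidefinite. Since $D_ag\ge0$, we have $A(\e_a)\le\theta g^2/f$. The Cauchy--Schwarz inequality gives
\[\Big(\frac{\theta g\,d_f(y)}f-d_g(y)\Big)^2=A(\e_a,y)^2\le\frac{\theta g^2}{f}\,A(y),\]
which rearranges to the claim.

Suppose instead that $v\notin R$, so that $f=0$. Let $y'=y-(d_f(y)/g)\,\e_a$, so that $d_f(y')=0$. The form of Lemma~\ref{lem:hyp} has Gram matrix
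\[\begin{pmatrix}0&g&0\\ g&D_ag&d_g(y')\\0&d_g(y')&h_f(y')\end{pmatrix}\]
on the vectors $(1,0)$, $(0,\e_a)$, $(0,y')$. Its upper left $2\times2$ block has one positive and one negative eigenvalue, and the whole matrix has at most one positive eigenvalue. So its determinant $-g^2h_f(y')$ is nonnegative. Hence
\[0\ge h_f(y')=h_f(y)-\frac{2d_f(y)d_g(y)}g+\frac{d_f(y)^2}{g^2}D_ag,\]
and the claim follows because $D_ag\ge0$.
\end{proof}

The values of $f$, $d_f$ and $h_f$ at $v+\e_a$ are $f^+=f+g$, $d^+=d_f+d_g$ and $h^+=h_f+h_g$. Put $\tau=d_g/g$. Adding the inequality of Claim~\ref{cl:tangent} to the last one in \eqref{eq:g} yields
\[h^+\le2d^+\tau-\frac{f^+}{\theta}\tau^2\le\theta\,\frac{(d^+)^2}{f^+},\]
the second step by maximising over $\tau$. This completes both inductions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mason}]
We have $\omega(T)>0$ exactly when $-\e_T\in R$. So the support of $F_M$ is a translate of the subset of $J_0$ where $-\e_E\le v'\le0$, and it is M-convex.

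The polynomial $F_M$ has degree at most one in each $y_i$, and $\partial F_M/\partial y_i=F_{M|(E\setminus i)}$. It is therefore enough to check, for every polymatroid on $n\ge2$ elements, that the Hessian of $\partial_z^{n-2}F_M$ has at most one positive eigenvalue.

Let $f=f_n$, so that $f(v)$ counts the integer vectors $x\ge-v$ with $x(S)\le r(S)$ for all $S$. At $v=-\e_E$ this gives
\[f=\omega(E),\qquad D_if=\omega(E\setminus i),\qquad D_iD_jf=\omega(E\setminus\{i,j\})\quad(i\ne j).\]
Also $D_i^2f=0$ at this point: when $x_i\le0$, the inequalities for sets containing $i$ follow from the others, since $r$ is nondecreasing. After dividing by $(n-2)!$ and putting $y_0=(n-1)z$, the quadratic form of our Hessian is thus
\[\frac n{n-1}\,f\,y_0^2+2y_0\,d_f(y)+h_f(y).\]
If $f=0$, Lemma~\ref{lem:hyp} applies. If $f>0$, the form equals
\[\frac{nf}{n-1}\Big(y_0+\frac{(n-1)\,d_f(y)}{nf}\Big)^2+\Big(h_f(y)-\frac{n-1}n\cdot\frac{d_f(y)^2}f\Big),\]
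and the second summand is negative semidefinite by Proposition~\ref{prop:BM}. So $F_M$ is Lorentzian. Setting all the $y_i$ equal, and using (L1) and (L2), gives the inequality for the $c_k$.
\end{proof}

\begin{question}
Theorem~\ref{thm:Mason} needs only the elementary theory of Lorentzian polynomials, whereas Corollary~\ref{cor:logconcave} depends on tropical Hodge theory through (T1). Can an inequality for finite differences, in the spirit of Proposition~\ref{prop:BM}, prove the log-concavity of all interior polynomials directly?
\end{question}

\end{document}
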